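\documentclass[runningheads]{llncs}
\usepackage{amssymb,amsmath}
\usepackage{tikz}
\newtheorem{observation}{Observation}
\DeclareMathOperator{\Int}{int}

\title{Flattening Clustered Planarity by Folding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Cortese and Patrignani proved that \textsc{Clustered Planarity} reduces in
quadratic time to its flat case, and that the flat case reduces in linear time
to the case of independent clusters. We obtain both results from one short
argument. Their gadget is applied to all clusters at once, and a drawing of the
original instance is recovered by gluing together copies of a single drawing of
the flat instance. Each edge folds back and forth through the copies, and the
cluster boundaries are the circles along which the copies are glued. The proof
needs no connectivity analysis, no rerouting of edges, and no comparison of
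cyclic orders.
\end{abstract}

\section{Introduction}

A clustered graph (c-graph) consists of a planar graph and a hierarchy of
subsets of its vertices, the clusters. \textsc{Clustered
Planarity}~\cite{fce,len} asks for a planar drawing in which every cluster is
enclosed in a disk, no two disk boundaries meet, and no edge meets a boundary
twice. The problem was open for decades, until Fulek and T\'oth~\cite{ft} solved
it in polynomial time. Bl\"asius, Fink, and Rutter~\cite{bfr} then gave an
algorithm running in $O((n+d)^2)$ time, where $n$ counts the vertices and $d$
the crossings between edges and cluster boundaries (see~\cite{fr} for this form
of the bound).

Much of the earlier work deals with \emph{flat} c-graphs, whose non-root
clusters partition the vertex set. Angelini and Da Lozzo~\cite{ad} flattened the
particular hierarchies arising in their reduction from simultaneous embedding,
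by subdividing edges and forming clusters of subdivision vertices. Cortese and
Patrignani~\cite{cp} showed that every hierarchy can be flattened.

\begin{theorem}[\cite{cp}]\label{th:main}
From a c-graph with $n$ vertices and $c$ clusters one can compute, in
$O(n^2+c)$ time, a flat c-graph that is c-planar if and only if the given one
is.
\end{theorem}

They also showed that edges inside the clusters can be dispensed with.

\begin{theorem}[\cite{cp}]\label{th:main2}
From a flat c-graph with $n$ vertices one can compute, in $O(n)$ time, an
independent flat c-graph that is c-planar if and only if the given one is.
\end{theorem}

The reduction of~\cite{cp} trades the boundary of a cluster for two new clusters
of subdivision vertices. The difficult step is to get the boundary back from a
drawing of the new instance. In~\cite{cp} this is done for one cluster at a
time: regions are classified as anchored or floating, the floating ones are
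removed, edges of an auxiliary multigraph are rerouted to change its outer face,
and the floating regions are reinserted. The argument is then repeated for
Theorem~\ref{th:main2}. The later algorithms do not replace this proof. Solving
the instance and returning a fixed answer relies on their full machinery, and
since $d$ can be quadratic in $n$, the bound above gives only $O(n^4)$ time.

In this paper we do not look for the missing boundaries in the given drawing.
We take one copy of the drawing for each cluster and one for each parent--child
pair of clusters, cut some disks out of each copy, and glue the copies along the
resulting circles. This gives a sphere on which the boundaries are already
present.

The gadget and the easy direction of the equivalence
(Lemma~\ref{le:forward}) are those of~\cite{cp}. Assembling a c-planar drawing
from one planar piece per cluster is also a known idea. It underlies the cd-tree
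characterization of Bl\"asius and Rutter~\cite{br}, which has a precursor
in~\cite{len}, and spheres with holes are glued in the same way in~\cite{ft}.
There, pieces can be joined only if their edges reach the common boundary in
matching cyclic orders. One could prove the difficult direction from that
characterization, by extracting embeddings of the pieces and checking their
orders. Our contribution is the folding construction of Lemma~\ref{le:backward},
in which every gluing map is the identity, so that neither the characterization
nor the check is needed.

Section~\ref{se:preliminaries} fixes the terminology.
Section~\ref{se:reduction} proves Theorem~\ref{th:main}, and
Section~\ref{se:discussion} records what else the proof gives.
Theorem~\ref{th:main2} is derived in Section~\ref{se:reduction2}, and
Section~\ref{se:conclusions} closes with an open problem.

\section{Preliminaries}\label{se:preliminaries}

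A \emph{c-graph} $C(G,T)$ is formed by a simple planar graph $G=(V,E)$ and a
rooted tree $T$ with leaf set $V$. We write $n=|V|$ and assume $n\ge 2$. The
internal nodes of $T$ are the \emph{clusters}, and a cluster is identified with
the set of leaves below it. The c-graph is \emph{flat} if every leaf has
depth~$2$. It is \emph{independent} if no non-root cluster contains both ends of
an edge.

A \emph{c-planar drawing} of $C$ is a planar drawing of $G$ together with, for
each cluster $\mu$, a closed topological disk $R(\mu)$ whose vertices are
exactly those of~$\mu$. The boundaries of the disks must be pairwise disjoint,
and each edge may meet each boundary at most once. If such a drawing exists, $C$
is \emph{c-planar}. As is customary, curves are piecewise linear, no vertex lies
on a boundary, and an edge that meets a boundary crosses it. Hence an edge with
no end in $\mu$ avoids $R(\mu)$. Two disks in the plane with disjoint boundaries
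are nested or disjoint, so disjoint clusters have disjoint disks. We ignore the
disk of the root, which can always be drawn around everything else.

A cluster with only one child imposes no constraint, since its disk can be drawn
tightly around that child. All such clusters can be suppressed in $O(n+c)$ time,
and we call the resulting c-graph \emph{reduced}. A reduced c-graph has fewer
than $n$ clusters. Their vertex sets are distinct, so in any c-planar drawing
their disks are nested as $T$ prescribes.

We use three elementary facts about piecewise linear surfaces. Removing from a
sphere the interiors of one or of two disjoint disks leaves a disk or an
annulus, respectively. A disk with an annulus glued along its boundary is a
disk. Replacing a disk in a surface by another disk does not change the surface,
up to homeomorphism.

\section{Proof of Theorem~\ref{th:main}}\label{se:reduction}

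Let $C(G,T)$ be a reduced c-graph. Let $K$ be the tree of its clusters, that is,
$T$ without its leaves, and let $p(v)$ be the parent of a vertex $v$ in~$T$. The
\emph{route} of an edge $e=(u,v)$ is the path $\mu_0,\mu_1,\dots,\mu_k$ of $K$
from $\mu_0=p(u)$ to $\mu_k=p(v)$; possibly $k=0$. We obtain a graph $G_f$ by
replacing every edge $e$ with the path
\begin{equation}\label{eq:path}
u,\quad e_{\mu_0\mu_1},\ e_{\mu_1\mu_0},\quad
e_{\mu_1\mu_2},\ e_{\mu_2\mu_1},\quad\dots,\quad
e_{\mu_{k-1}\mu_k},\ e_{\mu_k\mu_{k-1}},\quad v,
\end{equation}
whose $2k$ inner vertices are new. For an ordered pair $(\mu,\nu)$ of adjacent
nodes of~$K$, the \emph{gate} $X_{\mu\nu}$ is the set of all vertices
$e_{\mu\nu}$. Thus each edge $\mu\nu$ of $K$ has two gates: $X_{\mu\nu}$ on the
side of $\mu$, and $X_{\nu\mu}$ on the side of~$\nu$. The flat c-graph
$C_f(G_f,T_f)$ has as non-root clusters the nonempty gates and the singletons
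$\{v\}$, for $v\in V$.

\begin{lemma}\label{le:forward}
If $C$ is c-planar, then so is $C_f$.
\end{lemma}

\begin{proof}
Take a c-planar drawing of $C$. The boundaries cut the plane into zones, one for
each cluster, and the zones are adjacent as in $K$. An edge $e=(u,v)$ leads from
the zone of $p(u)$ to that of $p(v)$ and crosses no boundary twice, so it
follows its route.

Replace the boundary between the zones of $\mu$ and $\nu$ by two thin, disjoint
bands running parallel to it, one in each zone. Cut each band open at a place
where no edge passes. The bands become disks: $D_{\mu\nu}$ in the zone of $\mu$,
and $D_{\nu\mu}$ in the zone of $\nu$. The edge $e$ passes once through each of
$D_{\mu_0\mu_1},D_{\mu_1\mu_0},\dots,D_{\mu_k\mu_{k-1}}$, in this order, and
avoids the other disks. Place the new vertices of~\eqref{eq:path} on $e$ inside
the corresponding disks. Finally, discard the disks of the empty gates and put a
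tiny disk around each vertex of $V$. The result is a c-planar drawing
of~$C_f$.\qed
\end{proof}

\begin{lemma}\label{le:backward}
If $C_f$ is c-planar, then so is $C$.
\end{lemma}

\begin{proof}
Regard a c-planar drawing $\Gamma$ of $C_f$ as lying on a sphere $S$, and let
$D_{\mu\nu}$ be the disk of the gate $X_{\mu\nu}$. For an empty gate, choose a
tiny disk that avoids $G_f$ and all other gate disks. The disks $D_{\mu\nu}$ are
pairwise disjoint and contain no vertex of~$V$.

\smallskip\noindent\emph{The surface.}
For each node $\mu$ and each edge $\mu\nu$ of $K$, cut a \emph{sheet} out of a
separate copy of $S$:
\[
P_\mu = S\setminus\bigcup_{\nu \text{ adjacent to } \mu}\Int D_{\nu\mu},
\qquad
A_{\mu\nu}=A_{\nu\mu}= S\setminus(\Int D_{\mu\nu}\cup\Int D_{\nu\mu}).
\]
Note that the holes of $P_\mu$ are the gates on the \emph{far} side of the edges
of $K$ at~$\mu$. Each circle $\partial D_{\nu\mu}$ is a boundary component of
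exactly two sheets, $P_\mu$ and $A_{\mu\nu}$. Glue its two copies by the
identity, and call the glued circle a \emph{seam}. In the resulting surface
$\Sigma$, the annulus $A_{\mu\nu}$ is a tube joining $P_\mu$ to $P_\nu$.

Let $R(\mu)$ be the union of the sheets of all nodes and edges in the subtree of
$K$ rooted at $\mu$. If $\mu$ has a parent $\pi$, then $R(\mu)$ is a disk
bounded by the seam $\partial D_{\pi\mu}$. Indeed, $R(\mu)$ arises from the disk
$S\setminus\Int D_{\pi\mu}$ by replacing $D_{\nu\mu}$, for each child $\nu$ of
$\mu$ in $K$, with $A_{\mu\nu}\cup R(\nu)$, which is a disk by induction. The
same argument at the root, starting from all of $S$, shows that $\Sigma$ is a
sphere.

\smallskip\noindent\emph{The drawing.}
Put each $v\in V$ on the sheet $P_{p(v)}$, at its position in $\Gamma$. Consider
an edge $e=(u,v)$ with route $\mu_0,\dots,\mu_k$, and let $\gamma$ be the curve
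that represents the path~\eqref{eq:path} in $\Gamma$. Since $\Gamma$ is c-planar
and the path has at most one vertex in each gate, $\gamma$ passes once through
each of $D_{\mu_0\mu_1},D_{\mu_1\mu_0},\dots,D_{\mu_k\mu_{k-1}}$, in this order,
and avoids all other gate disks. For $1\le i\le k$, let $a_i$ be the point where
$\gamma$ leaves $D_{\mu_{i-1}\mu_i}$, and let $b_i$ be the point where it enters
$D_{\mu_i\mu_{i-1}}$. Set $a_0=u$ and $b_{k+1}=v$. Draw the subarcs
\[
\gamma[a_i,b_{i+1}]\ \text{ on } P_{\mu_i}\quad(0\le i\le k),
\qquad
\gamma[a_i,b_i]\ \text{ on } A_{\mu_{i-1}\mu_i}\quad(1\le i\le k).
\]
Each of these arcs lies on its sheet and can meet a seam only at its ends. For
$\gamma[a_i,b_i]$ this is immediate. The only holes of $P_{\mu_i}$ visited by
$\gamma$ are $D_{\mu_{i-1}\mu_i}$ (if $i>0$), which it leaves at $a_i$, and
$D_{\mu_{i+1}\mu_i}$ (if $i<k$), which it enters at $b_{i+1}$. So the claim
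holds for $\gamma[a_i,b_{i+1}]$ too.

For $1\le i\le k$, the point $b_i$ is on the seam between $P_{\mu_{i-1}}$ and
$A_{\mu_{i-1}\mu_i}$, and $a_i$ is on the seam between $A_{\mu_{i-1}\mu_i}$ and
$P_{\mu_i}$. Hence the arcs join up into a curve
\[
u=a_0\to b_1\to a_1\to b_2\to a_2\to\dots\to b_k\to a_k\to b_{k+1}=v
\]
on $\Sigma$, which runs forward along $\gamma$ on the sheets $P$ and backward on
the sheets $A$ (Fig.~\ref{fi:fold}). This curve represents $e$. It is simple and
crosses each seam at most once, because it visits no sheet twice.

\smallskip\noindent\emph{C-planarity.}
What we have drawn on any one sheet is a part of $\Gamma$, so the drawing of $G$
has no crossings. The disk $R(\mu)$ contains $v$ exactly when $p(v)$ is in the
subtree of $\mu$, that is, when $v\in\mu$. The boundaries of the disks are
distinct seams, so they are disjoint and each edge meets each of them at most
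once. Removing an unused interior point of the root's sheet turns $\Sigma$ into
a plane, which carries a c-planar drawing of~$C$.\qed
\end{proof}

\begin{figure}[tb]
\centering
\begin{tikzpicture}[x=1cm,y=1cm,font=\small]
  \foreach \x in {1.4,3.4,5.4,7.4}
    \draw[fill=gray!20] (\x,0) circle (0.4);
  \draw[thick] (0,0) -- (8.8,0);
  \foreach \x in {0,1.4,3.4,5.4,7.4,8.8} \fill (\x,0) circle (1.6pt);
  \node[above] at (0,0.05) {$u$};
  \node[above] at (8.8,0.05) {$v$};
  \node[above] at (1.4,0.4) {$D_{\mu_0\mu_1}$};
  \node[above] at (3.4,0.4) {$D_{\mu_1\mu_0}$};
  \node[above] at (5.4,0.4) {$D_{\mu_1\mu_2}$};
  \node[above] at (7.4,0.4) {$D_{\mu_2\mu_1}$};
  \node at (2.02,-0.22) {$a_1$};
  \node at (2.8,-0.22) {$b_1$};
  \node at (6.02,-0.22) {$a_2$};
  \node at (6.8,-0.22) {$b_2$};
  \node[left] at (-0.4,0) {$S$};
  \node[left] at (-0.4,-1.0) {$P_{\mu_0}$};
  \node[left] at (-0.4,-1.5) {$A_{\mu_0\mu_1}$};
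  \node[left] at (-0.4,-2.0) {$P_{\mu_1}$};
  \node[left] at (-0.4,-2.5) {$A_{\mu_1\mu_2}$};
  \node[left] at (-0.4,-3.0) {$P_{\mu_2}$};
  \draw[thick,->] (0,-1.0) -- (3,-1.0);
  \draw[thick,->] (3,-1.5) -- (1.8,-1.5);
  \draw[thick,->] (1.8,-2.0) -- (7,-2.0);
  \draw[thick,->] (7,-2.5) -- (5.8,-2.5);
  \draw[thick,->] (5.8,-3.0) -- (8.75,-3.0);
  \draw[dotted,thick] (3,-1.0) -- (3,-1.5)  (1.8,-1.5) -- (1.8,-2.0)
                      (7,-2.0) -- (7,-2.5)  (5.8,-2.5) -- (5.8,-3.0);
  \fill (0,-1.0) circle (1.6pt);
  \fill (8.8,-3.0) circle (1.6pt);
\end{tikzpicture}
\caption{The curve $\gamma$ of an edge with route $\mu_0,\mu_1,\mu_2$ (top), and
the five arcs into which it is folded. Dotted segments join points that are
identified in~$\Sigma$.}\label{fi:fold}
\end{figure}

By Lemmas~\ref{le:forward} and~\ref{le:backward}, $C$ and $C_f$ are equivalent.
Once the depths in $K$ are known, a route with $k$ edges is found in $O(1+k)$
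time by climbing from its two ends. Storing the two gates with each edge of $K$,
we build the path~\eqref{eq:path} within the same time. Including the
suppression of clusters, the transformation therefore takes $O(n+c+d)$ time,
where $d$ is the total length of the routes. There are at most $3n$ edges and
every route is shorter than $n$, so $d=O(n^2)$. This proves
Theorem~\ref{th:main}.

\section{Remarks about Theorem~\ref{th:main}}\label{se:discussion}

The flat instance has the following form, where $h(T)$ is the height of~$T$.

\begin{lemma}\label{le:properties}
Let $C(G,T)$ be a reduced c-graph with $n$ vertices. Then:
\begin{enumerate}
\item $G_f$ arises from $G$ by subdividing each edge at most $4h(T)-4$ times;
\item $C_f$ has $n+2d=O(n\cdot h(T))$ vertices and fewer than $3n$ clusters;
\item\label{pr:types} $C_f$ is independent, and each of its non-root clusters is
a single vertex or a set of vertices of degree two.
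\end{enumerate}
\end{lemma}

\begin{proof}
A route has at most $2h(T)-2$ edges, and $K$ has at most $n-2$ edges. This gives
the first two properties. The vertices of a gate subdivide distinct edges
of~$G$, which gives the third.\qed
\end{proof}

The reduction also applies when the cyclic order of the edges around each
vertex, the \emph{rotation system}, is prescribed.

\begin{observation}
A rotation system of $G$ occurs in a c-planar drawing of $C$ if and only if the
corresponding rotation system of $G_f$ occurs in a c-planar drawing of~$C_f$.
\end{observation}

\begin{proof}
The proof of Lemma~\ref{le:forward} moves no edge. In Lemma~\ref{le:backward},
the two sheets at a seam lie on the same side of that circle in $S$. So we can
orient $\Sigma$ by giving the sheets $P$ the orientation of $S$ and the sheets
$A$ the opposite one. Every vertex lies on a sheet $P$ and keeps its
rotation.\qed
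\end{proof}

\section{Proof of Theorem~\ref{th:main2}}\label{se:reduction2}

Apply the same transformation to a flat c-graph. The output is independent by
Property~\ref{pr:types} of Lemma~\ref{le:properties}. The input has at most
$n+1$ clusters and every route has at most two edges, so the running time
$O(n+c+d)$ is $O(n)$. This proves Theorem~\ref{th:main2}.

\section{Conclusions and Open Problems}\label{se:conclusions}

One transformation takes an arbitrary c-graph directly to an equivalent
independent flat c-graph. Its correctness rests on the fact that parts of a
drawing placed on different sheets cannot obstruct one another, however they
were arranged on the original sphere.

The output has size $\Theta(n+d)$, which can be quadratic. An example is a star
whose center lies in a chain of nested clusters, each with one more leaf than
the previous one. We leave open whether every c-graph can be flattened in
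subquadratic time.

\end{document}
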